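\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}{\mathfrak C}
\newcommand{\co}{\mathscr O}
\newcommand{\ca}{\mathscr A}
\newcommand{\cd}{\mathscr D}
\newcommand{\ce}{\mathscr E}
\newcommand{\cl}{\mathscr L}
\newcommand{\cp}{\mathscr P}
\newcommand{\cq}{\mathscr Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\aro}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gn}{G^{\natural}}
\newcommand{\ev}{\mathrm{ev}}
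\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Anabelian geometry of relative connections]{The anabelian geometry of relative regular-singular connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hai and dos Santos proved that regular-singular connections with parameters in a complete local $\CC$-algebra depend only on the topological fundamental group. We show that, when the parameters vary algebraically, connections remember the variety itself. Let $X$ be a hyperbolic curve, the space $M_{0,n}$, or a suitable Artin neighbourhood, over any field of characteristic zero. Then every fibre functor on algebraic families of regular-singular connections on $X$ is evaluation at a unique rational point, and every tensor functor to the families on another variety is pull-back along a unique morphism. These are de Rham forms of Grothendieck's section and Hom conjectures. We also show that a complex hyperbolic curve is determined by its connections over the single field $\CC(t)$.
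\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to recover a variety, its points and the morphisms to it from its regular-singular connections with parameters.

Let $X$ be a smooth variety over a field $k$ of characteristic zero. For a $k$-algebra $R$, write $\mc_X(R)$ for the tensor category of regular-singular integrable $R$-connections on $X_R$. When $k=\CC$, Deligne's Riemann--Hilbert correspondence \cite{De} identifies $\mc_X(\CC)$ with the representations of $\pi_1(X^{\rm an})$. Hai and dos Santos \cite[Section 6.4]{HdS} extended it to an equivalence
\[
\mc_X(R)\simeq \mathrm{Rep}_R\big(\pi_1(X^{\rm an})\big)
\]
for every complete noetherian local $\CC$-algebra $R$ with residue field $\CC$. Over such rings, connections cannot tell apart two compact curves of the same genus, and all points of $X$ give isomorphic fibre functors. One wants to know what takes the place of this description when $R$ is not complete; the case of the punctured line over a Henselian ring is studied in \cite{HdSTT}.

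We find that the picture is reversed. Let $R$ run through the $k$-algebras essentially of finite type. By a \emph{fibre functor} on $\mc_X$ we mean a collection of exact $R$-linear tensor functors from $\mc_X(R)$ to $R$-modules which is compatible with base change. A rational point $x$ gives one, namely $E\mapsto x^*E$. Our main result, Theorem \ref{main}, says that
\[
X(k)\ \xrightarrow{\ \sim\ }\ \big\{\text{fibre functors on }\mc_X\big\}
\]
is an equivalence of groupoids for a class of varieties which we call \emph{admissible}. Thus every fibre functor comes from exactly one point, and it has no non-trivial automorphism. The class contains all hyperbolic curves, affine or projective, and the spaces $M_{0,n}$. It is stable under products and, over an algebraically closed field, it contains a basis of the Zariski topology of every smooth variety (Proposition \ref{examples}). It follows (Theorem \ref{hom}) that for $X$ admissible and $Y$ any smooth variety,
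\[
\Hom_k(Y,X)\ \xrightarrow{\ \sim\ }\ \left\{\begin{array}{c}\text{exact tensor functors }\mc_X\to\mc_Y\\ \text{compatible with base change}\end{array}\right\}.
\]
There is a similar statement for function fields (Corollary \ref{birational}). Finally, one parameter is enough to detect the isomorphism class of a curve: a complex hyperbolic curve $X$ is determined by the single category $\mc_X(R)$ if $R$ is $\CC[t]$, $\CC[t]_{(t)}$ or $\CC(t)$ (Theorem \ref{torelli}).

The method is best seen on $X=\PP^1\smallsetminus\{0,1,\infty\}$. Consider the family $L$ of connections $z^s(1-z)^t$. It is periodic in $s$ and $t$, and a fibre functor turns the two periodicity isomorphisms into two scalars $\xi_1,\xi_2$. The incomplete Beta integral defines an extension of a constant family by $L$, whose contiguity relations force $\xi_1+\xi_2=1$. This produces the point $x$. The same extension, formed with $E\ot L$ in place of $L$, then identifies the value of the fibre functor at an arbitrary connection $E$ with $x^*E$.

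The sections are organized as follows. Section \ref{setup} fixes the categories and the varieties. Section \ref{characters} studies the universal rank one connection on a semi-abelian variety and proves the Fourier inversion formula that we need (Proposition \ref{fourier}). Section \ref{extension} constructs the general form of the extension just mentioned. The main theorem is proved in Section \ref{points}, and Section \ref{applications} contains the results on morphisms and on a single ring of parameters.

We close with related work. The model for our statements is Grothendieck's letter to Faltings \cite{Gr}. For \'etale fundamental groups over arithmetic fields, the Isom and Hom statements for curves are due to Tamagawa \cite{Ta} and Mochizuki \cite{Mo}; Artin neighbourhoods and polycurves are treated by Schmidt--Stix \cite{SS} and Carlson \cite{Ca}. Esnault and Hai \cite{EH} rephrased the section conjecture in terms of fibre functors on \emph{finite} connections. We do not prove that conjecture: our fibre functors are defined on all families, and in exchange the theorem holds over every field of characteristic zero. Over $\CC$, Wang \cite{Wa} proves a Hom theorem for compact curves and ball quotients using the $\CC^*$-action of non-abelian Hodge theory, and \cite{BD} contains a Torelli theorem for connections on \'etale trivial bundles. We use neither the Hodge filtration nor any structure on the underlying bundles, only the tensor categories. The tool of Section \ref{characters} is a relative form of part of the Fourier transform of Laumon \cite{La} and Rothstein \cite{Ro}, which for tori is the Mellin transform of \cite{LS}; see \cite{Ri} for a recent account of the underlying duality. We derive what we need from Mukai's theorem by a filtration argument in the manner of \cite{PR}.

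\subsection*{Notations and conventions}
\begin{enumerate}[1)]
\item The field $k$ has characteristic zero. A \emph{ring} is a $k$-algebra essentially of finite type, and algebras over a ring are again rings in this sense.
\item A \emph{variety} is a smooth, separated, geometrically connected $k$-scheme of finite type. A \emph{good compactification} is a smooth proper one whose boundary is a divisor with strict normal crossings.
\item A \emph{connection} on $X_R=X\times\Spec R$ is a quasi-coherent module with an integrable connection relative to $R$. The unit connection is $\one$. For $x\in X(R)$ we write $E_x=x^*E$.
\item For a smooth morphism $\pi$, the symbols $R\pi_*$ and $R^i\pi_*$ applied to a connection denote relative de Rham cohomology.
\end{enumerate}

\section{Setup}\label{setup}

\subsection{Connections}
Let $X$ be a variety and $R$ a ring.

\begin{lem}\label{taylor}
Let $E$ be a coherent connection on $X_R$.
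\begin{enumerate}[(1)]
\item Every associated point of $E$ is the generic point of a fibre of $X_R\to\Spec R$.
\item If $Z\subset X_R$ is closed and smooth over $R$, then $\Tor_i(E,\co_Z)=0$ for $i>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A coherent connection is locally free on each fibre \cite[Proposition 8.8]{Ka}, so its support is a union of fibres. Apply this to the subconnection of sections supported in the closure of an associated point.

(2) After a flat base change, we may work along a section $x$ contained in $Z$. Choose relative coordinates $t_1,\ldots,t_n$ along $x$ such that $Z$ is given by $t_1,\ldots,t_m$. By Taylor's formula the completion of $E$ along $x$ is $E_x[[t_1,\ldots,t_n]]$, on which $t_1,\ldots,t_m$ is a regular sequence.
\end{proof}

Choose a good compactification $\ov X$ with boundary $\partial$, and let $j:X_R\to\ov X_R$ be the inclusion. Let $\cd$ be the sheaf of rings on $\ov X_R$ generated by the functions and the logarithmic vector fields of $\ov X$. Its rings of sections over affine open sets are noetherian.

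\begin{dfn}
As in \cite{HdS}, a coherent connection $E$ on $X_R$ is \emph{regular-singular} if it has a \emph{logarithmic model}, that is, if it extends to an $\co$-coherent $\cd$-module on $\ov X_R$. These connections form the category $\mc_X(R)$. A connection is \emph{ind-regular} if it is the union of its regular-singular subconnections.
\end{dfn}

If $\ce$ is a model of $E$, then $j_*E=\varinjlim\ce(m\partial)$. Hence a connection $E$ is ind-regular exactly when each local section of $j_*E$ generates an $\co$-coherent $\cd$-module. Since $j_*$ is exact and $\cd$ is noetherian, ind-regular connections are stable under subquotients, extensions and filtered colimits. They are also stable under tensor products and base change, and the condition is local on $\Spec R$.

\begin{lem}\label{codim}
Let $W\supset X$ be open in $\ov X$, with complement of codimension at least two. If a coherent connection $E$ has a logarithmic model on $W_R$, then it is regular-singular. The category $\mc_X(R)$ does not depend on $\ov X$, and pull-back along morphisms of varieties preserves regularity.
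\end{lem}
\begin{proof}
Replace the model by its image in $j_*E$. By Lemma \ref{taylor}, the closures of its associated points in $\ov X_R$ have the form $\ov X\times Z$, and the complement of $W_R$ has codimension at least two in each of them. Its direct image on $\ov X_R$ is therefore coherent \cite[IV, 5.11.1]{EGA}, and is a model.

Models can be pulled back along morphisms of good compactifications. Any two good compactifications are dominated by a third, which is isomorphic to each of them outside codimension two. The last assertions follow.
\end{proof}

The next lemma is the usual regularity theorem, with parameters.

\begin{lem}\label{GM}
Let $X'\to B$ be a smooth projective morphism of varieties, $D\subset X'$ a divisor smooth over $B$, possibly empty, and $\pi:X=X'\smallsetminus D\to B$ the induced morphism. For $E\in\mc_X(R)$, the Gauss--Manin connections $R^i\pi_*E$ are ind-regular.
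\end{lem}
\begin{proof}
Choose good compactifications $\ov B$ of $B$ and $\ov X\supset X'$ of $X$ such that $\pi$ extends to $\ov\pi:\ov X\to\ov B$. Then $\ov\pi^{-1}(B)=X'$. The map $\ov\pi^*\Omega^1_{\ov B}(\log)\to\Omega^1_{\ov X}(\log)$ is injective with locally free cokernel $\Omega_\pi$ above $B$. The same holds above a general point of a boundary component $\{t=0\}$ of $\ov B$: there the strata of $\ov X$ are smooth over $\{t=0\}$ by generic smoothness, and $dt/t$ pulls back to a form with a non-zero residue. So it holds above an open set $W\supset B$ whose complement has codimension at least two.

Let $\ce$ be a model of $E$. The hypercohomology sheaves of $\ce(m\partial)\ot\bigwedge^\bullet\Omega_\pi$ are coherent on $W_R$, and carry logarithmic Gauss--Manin connections by the Katz--Oda construction \cite[Sections 3 and 4]{Ka}. By Lemma \ref{codim} their restrictions to $B_R$ are regular-singular. Their colimit over $m$ is $R^i\pi_*E$.
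\end{proof}

\subsection{Fibre functors}

\begin{dfn}
Let $R_0$ be a ring. An \emph{$R_0$-fibre functor} $\om$ on $\mc_X$ consists of
\begin{enumerate}[(1)]
\item for each $R_0$-algebra $R$, an exact $R$-linear tensor functor $\om$ from $\mc_X(R)$ to finite $R$-modules;
\item for each morphism $R\to R'$ of $R_0$-algebras, an $R'$-linear tensor isomorphism $\om(E)\ot_RR'\simeq\om(E_{R'})$, natural in $E$ and compatible with composition.
\end{enumerate}
Natural transformations between fibre functors are always required to be compatible with (2). An \emph{isomorphism} of fibre functors is in addition compatible with the tensor structures.
\end{dfn}

By Lemma \ref{taylor}(2), each $x\in X(R_0)$ defines a fibre functor $\om_x:E\mapsto E_x$. We record three formal properties of a fibre functor $\om$.

First, $\om(E\ot_RM)=\om(E)\ot_RM$ for every finite $R$-module $M$, by right exactness. Second, $\om$ is faithful. Indeed, if $E\neq0$, then $E_\kappa\ne0$ for some residue field $\kappa$ of $R$, and the dimension of $\om(E_\kappa)$ is the rank of $E_\kappa$ because tensor functors preserve dimensions. Third, $\om$ extends by colimits to an exact faithful tensor functor on ind-regular connections, and then by gluing to families over a non-affine base, where its values are quasi-coherent sheaves on the base. Natural transformations extend in the same way.

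\subsection{Admissible varieties}

\begin{dfn}\label{good}
A morphism of varieties $\pi:X\to B$ is a \emph{good fibration} if the following conditions hold.
\begin{enumerate}[(a)]
\item $X=X'\smallsetminus D$, where $X'\to B$ is a smooth projective curve with geometrically connected fibres and $D$ is finite \'etale over $B$.
\item There are a semi-abelian variety $G$ with split toric part and a morphism $i:X\to G$ such that $(\pi,i):X\to B\times G$ is a closed immersion.
\item If $D$ is empty, the fibres have genus at least two and $G$ is an abelian variety.
\end{enumerate}
A \emph{good tower} is a sequence $X_n\to\cdots\to X_0=\Spec k$ of good fibrations. A variety $X$ is \emph{admissible} if, after a finite extension of $k$, it has a finite \'etale covering which is the top of a good tower.
\end{dfn}

\begin{prp}\label{examples}
Hyperbolic curves, the spaces $M_{0,n}$ and products of admissible varieties are admissible. If $k$ is algebraically closed, the admissible open sets form a basis of the topology of every variety.
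\end{prp}
\begin{proof}
We may extend $k$. A projective curve of genus at least two embeds in its Jacobian. A curve with at least two punctures is immersed in the generalized Jacobian of its reduced boundary \cite[Chapter V]{Se}. The immersion is closed, since at each puncture some invariant form has a pole. A hyperbolic curve with one puncture has a covering with several. The fibration $M_{0,n+1}\to M_{0,n}$ is good, by means of cross-ratios. The assertion on products is clear.

Let $x$ be a closed point of a variety. By \cite[XI, 3.3]{SGA4}, it has arbitrarily small neighbourhoods $U=U'\smallsetminus D\to B$ satisfying (a), with $D$ non-empty and $B$ affine. Let $b$ be the image of $x$, and take $m$ large. By Bertini's theorem there are sections $f_1,\ldots,f_N$ of $\co(mD)$ which give a basis of its sections on the fibre over $b$, and whose divisors on that fibre are reduced and disjoint from each other, from $D$ and from $x$. After shrinking $B$, the $f_l$ embed $U$ as a closed subscheme of $B\times\mathbb A^N$, and the union of $D$ with their divisors is \'etale over $B$. Then $\{f_1\cdots f_N\neq0\}\to B$ is a good fibration, with $G=\mathbb G_m^N$. By induction on the dimension, we can shrink $B$ further to the top of a good tower.
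\end{proof}

\section{The universal character of a semi-abelian variety}\label{characters}

Let $G$ be an extension of an abelian variety $A$ by a split torus $T$. Write $q:G\to A$ for the projection, $\La$ for the character group of $T$, $\mathfrak g$ for the Lie algebra of $G$, and $\cp$ for the rigidified Poincar\'e bundle on $A\times A^\vee$.

\subsection{The space of characters}
Let $\Gn$ classify the pairs formed by a point $\cl$ of $A^\vee$ and a $T$-invariant connection on $q^*\cl$. Locally on the base, $\cl$ itself has an integrable connection, and two $T$-invariant connections differ by an invariant form on $G$, which is closed. So all these connections are integrable, and $\Gn$ is a commutative algebraic group in an extension
\[
0\aro\mathfrak g^*\aro\Gn\stackrel p\aro A^\vee\aro0 .
\]
Let $L=(q\times p)^*\cp$ be the universal connection on $G\times\Gn$, relative to $\Gn$. It is regular-singular, because invariant forms are logarithmic on the compactification of $G$ with fibre $(\PP^1)^{\dim T}$ over $A$.

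Decompose $q_*\co_G=\bigoplus_{\lambda\in\La}\cl_\lambda$ under $T$. The bundle $q^*\cl_\lambda$ is canonically trivial, and its trivial connection is $T$-invariant. This defines a homomorphism $\La\to\Gn(k)$. If $\tau_\lambda$ is the translation by $\lambda$, the trivializations give horizontal isomorphisms $\tau_\lambda^*L\simeq L$, which make $L$ a $\La$-equivariant family.

For a ring $R$, let $\cq_R$ be the abelian category of $\La$-equivariant quasi-coherent sheaves on $\Gn_R$. For $\xi\in G(R)$, restriction of $L$ to $\xi\times\Gn$ gives a line bundle $P_\xi\in\cq_R$.

Given a morphism $i:X\to G$, we also write $L$ for its pull-back to $X\times\Gn$. An $R_0$-fibre functor $\om$ on $\mc_X$ then gives a line bundle $\om(L)\in\cq_{R_0}$, trivialized along the origin of $\Gn$, and $\om_x(L)=P_{i(x)}$. We always normalize isomorphisms between such bundles to be the identity along the origin.

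\begin{lem}\label{cartier}
If $R_0$ is regular, there is a unique $\xi\in G(R_0)$ such that $\om(L)\simeq P_\xi$ in $\cq_{R_0}$.
\end{lem}
\begin{proof}
Let $m$ be the group law of $\Gn$. Since $m^*L\simeq L\boxtimes L$, we have $m^*\om(L)\simeq\om(L)\boxtimes\om(L)$. The morphism $p$ is an affine space bundle and $R_0$ is regular, so $p^*$ and $(p\times p)^*$ are bijective on Picard groups. Thus $\om(L)$ comes from a multiplicative line bundle on $A^\vee_{R_0}$. This bundle is $\cp_a$ for a unique $a\in A(R_0)$.

Locally on $\Spec R_0$, lift $a$ to $\xi_0\in G(R_0)$. Then $\om(L)$ and $P_{\xi_0}$ have the same underlying line bundle. All units on $\Gn_{R_0}$ come from $R_0$, so the two equivariant structures differ by an element of $\Hom(\La,R_0^\times)=T(R_0)$. Replacing $\xi_0$ by $h\xi_0$, with $h\in T(R_0)$, multiplies the action of $\lambda$ on $P_{\xi_0}$ by $\lambda(h)^{\pm1}$. Hence exactly one lift works. The local lifts and the normalized isomorphisms glue by uniqueness.
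\end{proof}

\subsection{Fourier inversion}
Let $C\subset G_R$ be a closed subscheme, smooth over $R$, and let $E$ be a coherent connection on $C$ relative to $R$. We put
\[
K=R\,\mathrm{pr}_*(E\ot L)\in D^b(\cq_R),\qquad \mathrm{pr}:C\times\Gn\aro\Gn_R .
\]
A section $\xi\in C(R)$ gives an evaluation morphism $\ev:K\to E_\xi\ot P_\xi$.

\begin{prp}\label{fourier}
Let $\xi\in G(R)$, and let $N$ be any $R$-module.
\begin{enumerate}[(1)]
\item If $\xi\in C(R)$, then $u\mapsto(u\ot1)\circ\ev$ is a bijection
\[\Hom_R(E_\xi,N)\aro\Hom_{D(\cq_R)}(K,N\ot P_\xi).\]
\item If $\xi$ is disjoint from $C$, then $\Hom_{D(\cq_R)}(K,N\ot P_\xi)=0$.
\end{enumerate}
\end{prp}
\begin{proof}
We prove both statements for $\RHom$. Using an injective resolution, we may assume that $N$ is injective.

Fix a finite affine covering of $A$ and pull it back to $G$. For a coherent sheaf $F$ on $G_R$, let $S(F)$ be the \v Cech complex computing the coherent direct image of $F\ot L$ on $\Gn_R$. It is a complex in $\cq_R$ and is exact in $F$. Let $I$ be the ideal of $\xi$, and put
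\[
F_n=F/I^{n+1}F,\qquad F^\dagger=\varinjlim\Hom_R(F_n,N).
\]
The functor $F\mapsto F^\dagger$ is exact by the Artin--Rees lemma. Parallel transport identifies $L$ with $\co\ot P_\xi$ along the formal neighbourhood of $\xi$, equivariantly. This gives $S(F_n)\simeq F_n\ot P_\xi$, and hence a morphism
\begin{equation}\label{dagger}
F^\dagger\aro\RHom_{\cq_R}(S(F),N\ot P_\xi).
\end{equation}
We claim that it is a quasi-isomorphism.

\emph{Step 1: $F=q^*V$, with $V$ a vector bundle on $A$.}
Let $\widehat V$ be the Fourier--Mukai transform of $V$, a perfect complex on $A^\vee_R$, and let $a=q(\xi)$. The decomposition of $q_*\co_G$ gives $S(F)=\bigoplus_\lambda\tau_\lambda^*p^*\widehat V$, with $\La$ permuting the summands. By adjunction, the target of \eqref{dagger} is
\[
\RHom_{A^\vee_R}(\widehat V,\;N\ot\cp_a\ot p_*\co).
\]
Filter $p_*\co$ by the degree along the fibres of $p$. The $n$th graded piece is $\mathrm{Sym}^n\mathfrak g\ot\co$.

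Locally on $A^\vee$, write the connection of $L$ as $\nabla_0+t$, with $t\in\mathfrak g^*$. Its parallel transport is that of $\nabla_0$ multiplied by $\exp\langle t,\ell\rangle$, where $\ell$ is, up to sign, the formal logarithm of $G$ centred at $\xi$. Modulo $I^{n+1}$ this has degree at most $n$ in $t$, and its part of degree $n$ is $\langle t,\ell\rangle^n/n!$. Therefore \eqref{dagger} maps $\Hom_R(F_n,N)$ to the $n$th step of the filtration. On graded pieces, after the identification $I^n/I^{n+1}=\mathrm{Sym}^n\mathfrak g^*\ot R$, it is the map
\[
\Hom_R(V_a,M)\aro\RHom_{A^\vee_R}(\widehat V,M\ot\cp_a),\qquad M=N\ot\mathrm{Sym}^n\mathfrak g,
\]
induced by the evaluation $\widehat V\to V_a\ot\cp_a$. Now the Fourier--Mukai functor of an abelian scheme is an equivalence of bounded derived categories of quasi-coherent sheaves (\cite[Theorem 1.1]{Mu}, \cite[1.2]{La}), and it sends $a_*M$ to $M\ot\cp_a$. So this map is a quasi-isomorphism. The claim follows by induction on $n$ and passage to the limit, $\widehat V$ being perfect.

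\emph{Step 2: arbitrary $F$.}
Since $q$ is affine, every $F$ is a quotient of some $q^*V$. The groups $\Ext^i(S(F),N\ot P_\xi)$ vanish for $i$ below a bound independent of $F$, so dimension shifting shows that they vanish for all $i<0$. Then $\Ext^0$ is left exact in $F$, and a presentation of $F$ shows that it equals $F^\dagger$. As $F\mapsto F^\dagger$ is exact, $\Ext^1$ vanishes, and so do the higher groups by dimension shifting. This proves the claim.

\emph{Step 3: the de Rham complex.}
The complex $K$ is the total complex of the $S(E\ot\Omega^l_{C/R})$. Let $Q_n^\bullet$ be the quotient of the de Rham complex of $E$ whose term of degree $l$ is taken modulo $I^{n+1-l}$. Parallel transport is horizontal, so it gives compatible morphisms $K\to Q_n^\bullet\ot P_\xi$. The resulting morphism
\[
\varinjlim\Hom^\bullet_R(Q_n^\bullet,N)\aro\RHom_{\cq_R}(K,N\ot P_\xi)
\]
respects the filtrations by the degree of forms. By the claim, it is a quasi-isomorphism. In case (2), all the $Q_n^\bullet$ vanish. In case (1), the projection $Q_n^\bullet\to E_\xi$ is a quasi-isomorphism by the formal Poincar\'e lemma.
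\end{proof}

Taking for $C$ the section $\xi$ itself, we obtain:

\begin{cor}\label{endP}
For a finite $R$-module $M$, we have $\Hom_{\cq_R}(M\ot P_\xi,N\ot P_\xi)=\Hom_R(M,N)$.\qed
\end{cor}

\section{The universal extension along a good fibration}\label{extension}

In this section $\pi:X\to B$ is a good fibration, and $D$, $G$, $i$ are as in Definition \ref{good}. For $E\in\mc_X(R)$, we consider the family $E\ot L$ on $X\times\Gn_R$ and put
\[
H=H(E)=R^1\pi_*(E\ot L).
\]
By Lemma \ref{GM}, this is an equivariant family of ind-regular connections on $B$. For $b\in B(R)$, let $C\subset G_R$ be the fibre of $\pi$ over $b$, and let $K$ be the complex attached to $E|_C$ in Section \ref{characters}. By Lemma \ref{taylor}(2), the terms of the \v Cech--de Rham complex of $E\ot L$ and its cohomology sheaves are both Tor-independent of $b$. Hence $\mathscr H^l(K)=b^*R^l\pi_*(E\ot L)$. In particular $\mathscr H^1(K)=H_b$.

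\subsection{Vanishing statements}

\begin{lem}\label{H0}
We have $R^0\pi_*(E\ot L)=0$.
\end{lem}
\begin{proof}
Over an affine open set of $B$, this sheaf is $\mathscr H^0(K)$ for the tautological point $b$, after enlarging $R$. So we must show that $\mathscr H^0(K)=0$ for a coherent connection $E$ on $C$. Such an $E$ has a finite filtration by subconnections whose quotients are torsion-free over rings $R/\mathfrak p$, with $\mathfrak p$ prime. By left exactness, we may assume that the base is an algebraically closed field $\kappa$.

A non-zero horizontal section would make $L_t^{-1}|_C$ a subconnection of $E$ for all $t$ in a dense open subset of $\Gn(\kappa)$. These connections would fall into finitely many isomorphism classes, and the homomorphism $t\mapsto[L_t|_C]$ would have finite image. It would then be trivial on the divisible group $\mathfrak g^*\ot\kappa$. Take an invariant form $\alpha$ with $\alpha|_C\neq0$. For every $s\in\kappa$, the form $s\alpha|_C$ would be the logarithmic derivative of a unit. The residues of $s\alpha|_C$ being integers for all $s$, they vanish. So these units are constant and $\alpha|_C=0$, a contradiction.
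\end{proof}

Thus there is a truncation morphism $H_b[-1]\to K$.

\begin{lem}\label{H2}
For $\xi\in G(R)$ and any $R$-module $N$, the map
\[
\Hom_{D(\cq_R)}(K,N\ot P_\xi)\aro\Ext^1_{\cq_R}(H_b,N\ot P_\xi)
\]
is bijective. If $D$ is empty, the same holds over every open subset of $\Gn_R$.
\end{lem}
\begin{proof}
If $D$ is non-empty, $C$ is affine and $K=H_b[-1]$. Suppose that $D$ is empty, so that $\La=0$ and $Q=\mathscr H^2(K)$ is coherent. It suffices to show that the sheaves $\mathscr Ext^l(Q,N\ot P_\xi)$ vanish for $l\le3$.

Let $\kappa$ be a geometric point of $\Spec R$. If $t\in\Gn(\kappa)$ lies in the support of $Q$, then $H^2_{\rm dR}(C_\kappa,E\ot L_t)\ne0$, so $L_t^{-1}|_{C_\kappa}$ is a quotient of $E_\kappa$. Hence $t$ lies in one of finitely many fibres of the restriction homomorphism from $\Gn_\kappa$ to the group of rank one connections on $C_\kappa$. The differential of this homomorphism is $H^1_{\rm dR}(G_\kappa)\to H^1_{\rm dR}(C_\kappa)$. Its rank is twice the dimension of the image of the Jacobian of $C_\kappa$ in $G_\kappa$. This dimension is at least two, because $C_\kappa$ is embedded and has genus at least two.

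So the support of $Q$ has codimension at least four in each fibre of the smooth morphism $\Gn_R\to\Spec R$. Locally, the annihilator of $Q$ contains four functions forming a regular sequence on the fibre. They form a regular sequence with $R$-flat successive quotients \cite[IV, 11.3.8]{EGA}, and therefore a regular sequence on $N\ot P_\xi$. The vanishing follows.
\end{proof}

\subsection{The extension and its class}
For connections $M$ on $B$ and $F$ on $X$, over any base, the relative Spencer resolution gives the adjunction $\RHom(\pi^*M,F)=\RHom(M,R\pi_*F)$ between $\cd$-modules. If $R^0\pi_*F=0$, it follows that
\[
\Hom(\pi^*M,F)=0,\qquad\Ext^1(\pi^*M,F)=\Hom(M,R^1\pi_*F).
\]
So there is an extension of $\pi^*R^1\pi_*F$ by $F$ whose connecting homomorphism is the identity of $R^1\pi_*F$. It is unique up to unique isomorphism and functorial in $F$. We apply this to $E\ot L$ over the affine open sets of $\Gn_R$. By uniqueness the results glue to a $\La$-equivariant exact sequence
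\begin{equation}\label{U}
0\aro E\ot L\aro U(E)\aro\pi^*H\aro0 .
\end{equation}
Its middle term is ind-regular, since the outer terms are. A fibre functor $\om$ therefore transforms \eqref{U} into an extension in $\cq_R$. We denote its class by $c_\om(E)$, and by $c_x(E)$ when $\om=\om_x$.

\begin{prp}\label{class}
Let $b\in B(R)$, and let $N$ be an $R$-module.
\begin{enumerate}[(1)]
\item Let $x\in X(R)$ lie above $b$, and put $P=P_{i(x)}$. Then $c_x(E)$ is, up to sign, the composite of $H_b[-1]\to K$ with $\ev:K\to E_x\ot P$. The map $u\mapsto u_*c_x(E)$ is a bijection
\[\Hom_R(E_x,N)\aro\Ext^1_{\cq_R}(H_b,N\ot P).\]
\item If $\xi\in G(R)$ is disjoint from $C$, then $\Ext^1_{\cq_R}(H_b,N\ot P_\xi)=0$.
\end{enumerate}
\end{prp}
\begin{proof}
Restrict \eqref{U} to $C$; it stays exact by Lemma \ref{taylor}(2). Take de Rham cohomology, and compose the boundary morphism with the inclusion of the constants $H_b$ in the cohomology of $\co_C\ot H_b$. We get a morphism $H_b\to K[1]$ which is the identity on $\mathscr H^0$. Since $K[1]$ has no cohomology in negative degrees, it is the truncation morphism. Evaluation at $x$ is a natural transformation of exact functors and is the identity on constants. This gives the description of $c_x(E)$. The other assertions now follow from Proposition \ref{fourier} and Lemma \ref{H2}.
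\end{proof}

The next statement is what prevents an abstract fibre functor from lying outside $X$.

\begin{prp}\label{nonzero}
If $R$ is a field $\kappa$, then $c_\om(\one)\neq0$ for every $\kappa$-fibre functor $\om$.
\end{prp}
\begin{proof}
Suppose that $\om(L)\to\om(U(\one))$ is split injective. After a finite extension of $\kappa$, choose any $y\in X(\kappa)$. Put $b=\pi(y)$ and $P=P_{i(y)}$, and let $V=\Spec R'$ be a neighbourhood of the origin of $\Gn_\kappa$. For each finite $R'$-module $M$, the map $\om(L\ot M)\to\om(U(\one)\ot M)$ is injective. As $\om$ is exact and faithful, $L\ot M\to U(\one)\ot M$ is injective. Applying $\om_y$, we see that the sequence
\[
0\aro P\aro U(\one)_y\aro H_b\aro0
\]
on $V$ stays exact after tensoring with any $M$.

On the other hand, the derived fibre of $K$ at the origin is $R\Gamma_{\rm dR}(C,\co)$, and $\ev$ is bijective on its $H^0$. If $D$ is non-empty, then $K=H_b[-1]$, and by Proposition \ref{class}(1) this says that the connecting map $\Tor_1(H_b,\kappa(0))\to P\ot\kappa(0)$ is bijective. This is a contradiction. If $D$ is empty, $H_b$ is coherent, so the universally exact sequence above splits on $V$. By Lemma \ref{H2}, $\ev$ vanishes on $V$, which is again a contradiction.
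\end{proof}

\section{Fibre functors and points}\label{points}

We can now prove the main result.

\begin{thm}[De Rham section theorem]\label{main}
Let $X$ be an admissible variety and $R_0$ a ring.
\begin{enumerate}[(1)]
\item For $x\in X(R_0)$, the only automorphism of the fibre functor $\om_x$ is the identity.
\item If $R_0$ is regular, every $R_0$-fibre functor on $\mc_X$ is isomorphic to $\om_x$ for a unique $x\in X(R_0)$.
\end{enumerate}
\end{thm}

In Sections \ref{rigidity} and \ref{existence}, $X=X_n\to\cdots\to X_0$ is a good tower, and we argue by induction on $n$. For $n=0$ the category $\mc_X(R)$ is that of finite $R$-modules, and all the statements are clear. We write $\pi:X\to B$ for the top fibration and keep the notation of Section \ref{extension}. Let $L_1,\ldots,L_n=L$ be the pull-backs to $X$ of the universal characters attached to the $n$ fibrations.

\subsection{Rigidity}\label{rigidity}
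We say that an $R_0$-fibre functor $\om$ is \emph{centred at} $x\in X(R_0)$ if there are equivariant isomorphisms $\om(L_l)\simeq\om_x(L_l)$ for $l=1,\ldots,n$.

\begin{prp}\label{rigid}
Let $R_0$ be any ring and let $\om$ be centred at $x$. A natural transformation $\eta:\om_x\to\om$ with $\eta_\one=0$ is zero.
\end{prp}
\begin{proof}
By induction, applied to $\om\circ\pi^*$, the transformation $\eta$ vanishes on pull-backs from $B$. Let $E\in\mc_X(R)$, and identify $\om(L)$ with $P=\om_x(L)$. The map $\eta_{E\ot L}:E_x\ot P\to\om(E)\ot P$ is equivariant. By Corollary \ref{endP} it has the form $u\ot1$, and restriction to the origin of $\Gn$ shows that $u=\eta_E$. Now $\eta$ gives a morphism between the images of \eqref{U} under $\om_x$ and $\om$, and this morphism is zero on the quotients. Hence $u_*c_x(E)=0$, and $u=0$ by Proposition \ref{class}(1).
\end{proof}

If $\gamma$ is an automorphism of $\om_x$, the proposition applies to $\gamma-\mathrm{id}$. This proves Theorem \ref{main}(1) for towers. If $R_0$ is regular and $\om_x\simeq\om_y$, then $\pi(x)=\pi(y)$ by induction and $i(x)=i(y)$ by Lemma \ref{cartier}. So $x=y$, which is the uniqueness in Theorem \ref{main}(2).

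\subsection{Existence}\label{existence}
Let $R_0$ be regular and let $\om$ be an $R_0$-fibre functor. By induction there are $b\in B(R_0)$ and an isomorphism $\om\circ\pi^*\simeq\om_b$. By Lemma \ref{cartier} there are $\xi\in G(R_0)$ and an isomorphism $\om(L)\simeq P_\xi$. Through these identifications,
\[
c_\om(E)\in\Ext^1_{\cq_R}(H_b,\om(E)\ot P_\xi)\qquad\text{for }E\in\mc_X(R).
\]

\emph{Step 1: the point.} Let $\kappa$ be a residue field of $R_0$. Over $\kappa$, the class $c_\om(\one)$ is non-zero by Proposition \ref{nonzero}. By Proposition \ref{class}(2), the point $(b,\xi)_\kappa$ lies in the closed subscheme $X$ of $B\times G$. Since $R_0$ is reduced, $(b,\xi)$ is a point $x\in X(R_0)$. The functor $\om$ is centred at $x$.

\emph{Step 2: a natural transformation.} For $E\in\mc_X(R)$, Proposition \ref{class}(1) gives a unique linear map
\[
\theta_E:E_x\aro\om(E)\qquad\text{such that}\qquad(\theta_E)_*c_x(E)=c_\om(E).
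\]
We check naturality and compatibility with base change together. Let $R\to R'$ be a morphism of $R_0$-algebras, $E'\in\mc_X(R')$, and $h:E\to E'$ a horizontal semi-linear map. View connections over $R'$ as connections over $R$. By functoriality, $h$ extends to a morphism from the sequence \eqref{U} for $E$ to the one for $E'$. Let $h^1:H(E)_b\to H(E')_b$ be the induced map. Applying $\om_x$ and $\om$, we get the following equalities between extensions in $\cq_R$:
\[
(h_x)_*c_x(E)=(h^1)^*c_x(E'),\qquad\om(h)_*c_\om(E)=(h^1)^*c_\om(E').
\]
Hence $\theta_{E'}\circ h_x$ and $\om(h)\circ\theta_E$ have the same effect on $c_x(E)$. They are equal by Proposition \ref{class}(1), applied to the $R$-module $N=\om(E')$.

The element $\theta_\one$ of $R_0$ is non-zero in every residue field, by Proposition \ref{nonzero}. So it is a unit. We divide $\theta$ by it, and assume from now on that $\theta_\one=1$.

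\emph{Step 3: tensor products.} Fix $R$, an object $F\in\mc_X(R)$ and $v\in F_x$, and put $N=\om(F)$. For a regular-singular connection $E$ over an $R$-algebra, define
\[
\delta_E:E_x\aro\om(E)\ot_RN,\qquad e\longmapsto\theta_{E\ot F}(e\ot v)-\theta_E(e)\ot\theta_F(v).
\]
This is natural and compatible with base change, and $\delta_\one=0$. Let $R_1=R\oplus N$, with $N^2=0$. For connections over $R_1$-algebras, compose $\delta_E$ with the multiplication $\om(E)\ot_RN\to\om(E)$. We obtain a natural transformation $\om_x\to\om$ of $R_1$-fibre functors, which is zero by Proposition \ref{rigid}. For $E\in\mc_X(R)$, its value at $e\ot1\in(E_{R_1})_x$ is
\[
(0,\delta_E(e))\in\om(E)\oplus(\om(E)\ot_RN).
\]
So $\delta_E=0$, and $\theta$ is compatible with tensor products.

\emph{Step 4: $\theta$ is invertible.} Over a field every object is dualizable, so a tensor transformation is invertible. The same then holds over an Artinian ring, by exactness and the five lemma. In general, $\theta_E$ is a map of finite $R$-modules which is bijective modulo every power of every maximal ideal. Hence it is bijective.

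This proves Theorem \ref{main} for towers.

\subsection{Descent}
We first make a general observation. Suppose that part (1) of the theorem and the uniqueness in part (2) hold for $X$. Let $R_0$ be regular, let $R_0\to R_1$ be finite, \'etale and faithfully flat, and suppose that $\om$ becomes isomorphic to $\om_{x_1}$ over $R_1$. The two pull-backs of $x_1$ to $R_1\ot_{R_0}R_1$ are equal by uniqueness, and the two pull-backs of the isomorphism are equal by (1). By faithfully flat descent, $x_1$ comes from some $x\in X(R_0)$ and $\om\simeq\om_x$.

If $k'/k$ is finite, then $\mc_X(R)=\mc_{X_{k'}}(R)$ for $k'$-algebras $R$. Taking $R_1=R_0\ot k'$, we see that the theorem for $X_{k'}$ implies the theorem for $X$.

It remains to treat a finite \'etale covering $\nu:X'\to X$ such that the theorem holds for $X'$. Put $\ca=\nu_*\one$. By Lemmas \ref{codim} and \ref{GM}, $\nu_*$ identifies $\mc_{X'}(R)$ with the category of $\ca$-modules in $\mc_X(R)$. Let $\om$ be an $R_0$-fibre functor on $\mc_X$. The algebra $R_1=\om(\ca)$ is locally free of rank $\deg\nu$, with non-degenerate trace form, so it is finite \'etale. For an $R_1$-algebra $R$ and $E'\in\mc_{X'}(R)$, put
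\[
\om'(E')=\om(\nu_*E')\ot_{R\ot_{R_0}R_1}R .
\]
Since $R$ is a direct factor of $R\ot_{R_0}R_1$, this is an $R_1$-fibre functor on $\mc_{X'}$, and $\om'\circ\nu^*=\om$ over $R_1$. If $\om=\om_x$, then $\om'=\om_{x'}$ for the tautological lift $x'$ of $x$.

The construction is functorial. So an isomorphism $\gamma:\om_x\to\om_y$ extends, over $R_1$, to an isomorphism $\gamma':\om_{x'}\to\om_{y'}$, where $y'$ lifts $y$. If $R_0$ is regular, we get $x'=y'$, and hence $x=y$. If $R_0$ is arbitrary and $x=y$, the lifts $x'$ and $y'$ agree on all residue fields, so they are equal because $\nu$ is \'etale. Then $\gamma'$, and with it $\gamma$, is the identity. Finally, for $R_0$ regular and $\om$ arbitrary, we have $\om'\simeq\om_{x'}$ for some $x'\in X'(R_1)$. Thus $\om\simeq\om_{\nu(x')}$ over $R_1$, and the observation above applies. The proof of Theorem \ref{main} is complete.\qed

\begin{rmk}
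When $X$ is a hyperbolic curve, the theorem also holds for the categories of \emph{all} coherent connections, with the same proof. Regularity was needed only to ensure that $U(E)$ is a union of objects on which $\om$ is defined, and this is automatic when $B$ is a point.
\end{rmk}

\begin{rmk}
A $k$-fibre functor on $\mc_X$ restricts to a neutral fibre functor on finite connections, that is, to a conjugacy class of sections of $\pi_1(X)\to\Gal(\ov k/k)$ \cite{EH}. By Theorem \ref{main}, a section for an admissible variety comes from a rational point if and only if its fibre functor extends to algebraic families. In particular, no fibre functor on $\mc_X$ is attached to a point at infinity.
\end{rmk}

\section{Applications to morphisms and isomorphisms}\label{applications}

\subsection{Morphisms}
A \emph{tensor functor} $\Phi:\mc_X\to\mc_Y$ is a collection of exact $R$-linear tensor functors $\mc_X(R)\to\mc_Y(R)$ compatible with base change, in the same sense as for fibre functors.

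\begin{thm}\label{hom}
Let $X$ be admissible and let $Y$ be any variety. For every tensor functor $\Phi:\mc_X\to\mc_Y$, there are a unique morphism $f:Y\to X$ and a unique isomorphism $f^*\simeq\Phi$.
\end{thm}
\begin{proof}
Let $\Spec R_0\subset Y$ be an affine open set and $y\in Y(R_0)$ the tautological point. By Theorem \ref{main}, the fibre functor $\om_y\circ\Phi$ is uniquely isomorphic to the fibre functor of a unique point of $X(R_0)$. These points glue to a morphism $f:Y\to X$. For $E\in\mc_X(R)$, we evaluate the isomorphisms on $E_{R_0\ot R}$ and obtain an $\co$-linear isomorphism $\theta_E:f^*E\to\Phi(E)$ on $Y_R$. It is natural and compatible with tensor products and base change. It remains to see that it is horizontal.

Let $R_1$ be the ring of the first infinitesimal neighbourhood of the diagonal of $\Spec R_0$, and let $y_1,y_2\in Y(R_1)$ be the projections. The connections define isomorphisms of fibre functors $\om_{y_1}\simeq\om_{y_2}$ and $\om_{fy_1}\simeq\om_{fy_2}$. Together with $\theta$, they give two isomorphisms from $\om_{fy_1}$ to $\om_{y_2}\circ\Phi$. These are equal by Theorem \ref{main}(1). Evaluated on $E_{R_1\ot R}$, this equality says that $\theta_E$ is horizontal.
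\end{proof}

For a function field $F=k(X)$, put $\mc_F(R)=\varinjlim\mc_U(R)$, where $U$ runs through the non-empty open subsets of $X$.

\begin{cor}\label{birational}
Let $k$ be algebraically closed, and let $F$ and $F'$ be function fields over $k$. Every tensor functor $\mc_F\to\mc_{F'}$ is uniquely isomorphic to the functor induced by a unique $k$-embedding $F\to F'$.
\end{cor}
\begin{proof}
Argue as above with $R_0=F'$ and with $y$ the generic point. For each admissible $U\subset X$ we get a point of $U(F')$, and these points are compatible by uniqueness. By Proposition \ref{examples}, they define a morphism from $\Spec F'$ to $\varprojlim U=\Spec F$. The isomorphisms $\theta_E$ are horizontal for the same reason as before.
\end{proof}

\subsection{A single ring of parameters}
So far we have used all rings at once. For the isomorphism class of a curve, one ring suffices. The proof is independent of the previous sections. It combines Kummer theory with the genera of coverings and Torelli's theorem, tools which are familiar in \'etale anabelian geometry.

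\begin{thm}\label{torelli}
Let $k$ be algebraically closed, and let $R\ne k$ be a domain essentially of finite type over $k$. Let $X$ and $Y$ be hyperbolic curves over $k$. If there is an $R$-linear tensor equivalence $\Phi:\mc_X(R)\to\mc_Y(R)$, then $X\simeq Y$.
\end{thm}

For instance, the category over $\CC[t]_{(t)}$ determines the curve, whereas by \cite{HdS} the category over its completion depends only on the fundamental group.

\begin{proof}
Let $F$ be the fraction field of $R$, and $\ov R$ the integral closure of $R$ in $\ov F$. For a finite $R$-algebra $R'\subset\ov R$, the category $\mc_X(R')$ is that of $R'$-modules in $\mc_X(R)$. Horizontal morphisms commute with localization. So $\Phi$ induces an $\ov F$-linear tensor equivalence $\mc_X^\circ\to\mc_Y^\circ$ between the full subcategories of connections over $\ov F$ which come from some $\mc_X(R')$, respectively $\mc_Y(R')$. It commutes with $\Gal(\ov F/F)$.

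\emph{Step 1: coverings.} The finite \'etale coverings of $X_{\ov F}$ come from $k$, and correspond to the commutative algebras with non-degenerate trace form in $\mc_X^\circ$. Hence $\Phi$ induces an isomorphism $\alpha:\pi_1(X)\to\pi_1(Y)$.

Let $X'$ and $Y'$ be corresponding connected coverings. Let $\ov X{}'$ and $\ov Y{}'$ be their smooth completions, with Jacobians $J$ and $J'$. Let $\Pi(X')$ be the group of classes of invertible modules over the algebra of $X'$ in $\mc^\circ_X$. It is a group of rank one regular-singular connections on $X'_{\ov F}$, and it contains all those of finite order. We get an isomorphism $\varphi:\Pi(X')\to\Pi(Y')$ which commutes with an open subgroup of $\Gal(\ov F/F)$. On the Tate modules of these groups, $\varphi$ is the isomorphism $H^1(X',\widehat\ZZ(1))\to H^1(Y',\widehat\ZZ(1))$ induced by $\alpha$. These two modules contain the Tate modules $TJ$ and $TJ'$ as saturated submodules.

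\emph{Step 2: $\varphi$ restricts to the Tate module of an isomorphism $\psi:J\to J'$.} Choose $t\in R\smallsetminus k$ and a finite morphism $\ov X{}'\to\PP^1$. Pulling back along $t$ gives a non-constant point of $\ov X{}'(R')$ for some $R'$. Let $m\in J(R')$ be its Abel--Jacobi image. Lift $m$ to an $R'$-point of the group of line bundles with connection on $\ov X{}'$, which is a vector extension of $J$. Multiplication by $n$ on this group is finite \'etale, so the lift defines an element $M\in\Pi(X')$ with a compatible system of roots $M_n\in\Pi(X')$. For a large enough finite extension $F_1$ of $F$, the Kummer homomorphism
\[
\chi:\Gal(\ov F/F_1)\aro H^1(X',\widehat\ZZ(1)),\qquad\sigma\longmapsto(\sigma M_n\ot M_n^{-1})_n,
\]
is that of $m\in J(F_1)$, and $\varphi\circ\chi$ is the Kummer homomorphism of $\varphi(M)$.

Let $W$ be the group of line bundles of degree zero on $\ov Y{}'$ with a connection logarithmic at infinity. It is a vector extension of $J'$. The group of rank one regular-singular connections on $Y'_{\ov F}$ is the quotient of $W(\ov F)$ by a lattice of $k$-points, given by the divisors of degree zero at infinity. Lift $\varphi(M)$ to $w\in W(\ov F)$. The map $\sigma\mapsto\sigma w-w$ is a continuous homomorphism from $\Gal(\ov F/F_1)$ to this lattice, so it is zero. Hence $w\in W(F_1)$, and $\varphi\circ\chi$ is the Kummer homomorphism of its image $m'\in J'(F_1)$.

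Let $Z$ be the Albanese variety of a smooth projective model of $F_1$ over $k$. The points $m$ and $m'$ define homomorphisms $u:Z\to J$ and $u':Z\to J'$. Their Kummer homomorphisms are the composites of the surjection $\Gal(\ov F/F_1)\to TZ$ with $Tu$ and $Tu'$. Therefore $\varphi\circ Tu=Tu'$. Since $\ov X{}'$ generates $J$, the map $u$ is surjective. Choose $s:J\to Z$ with $us=n\geq1$. Then $n\varphi=T(u's)$ on $TJ$. It follows that $\varphi(TJ)\subset TJ'$, that $u's$ kills $J[n]$, and that $\varphi=T\psi$ on $TJ$ for a homomorphism $\psi$. By symmetry, $\psi$ is an isomorphism.

\emph{Step 3: polarizations.} By Step 2, corresponding coverings have the same genus. By the Hurwitz formula, $\alpha$ respects the coverings of $X'$ and $Y'$ which are unramified at infinity. So it induces an isomorphism $\pi_1(\ov X{}')\simeq\pi_1(\ov Y{}')$. Suppose that the genus is positive. Then the Weil pairing is the cup product in the cohomology of these groups, and $\psi$ preserves it up to a scalar. Let $\vartheta$ and $\vartheta'$ be the canonical polarizations. The automorphism $\vartheta^{-1}\circ\psi^*\vartheta'$ of $J$ acts on each $\ell$-adic Tate module as a scalar, so it is $\pm1$. As $-\vartheta$ is not a polarization, $\psi^*\vartheta'=\vartheta$.

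\emph{Step 4: conclusion.} The group $\pi_1(X)$ has a free quotient of rank two. We can therefore choose $X'\to X$ Galois, with a group $\Gamma$ having the alternating group $A_6$ as a quotient, and so large that $\ov X{}'\to\ov X$ and $\ov Y{}'\to\ov Y$ ramify above every point at infinity. Such a group does not act faithfully on a curve of genus at most one or on a hyperelliptic curve. By the precise form of Torelli's theorem \cite[Theorem 12.1]{Mi}, there is then a unique isomorphism $f:\ov X{}'\to\ov Y{}'$ inducing $\pm\psi$. Since $\psi$ commutes with $\Gamma$, so does $f$. It descends to an isomorphism $\ov X\to\ov Y$ which preserves the branch loci. These are the boundaries of $X$ and $Y$, so $X\simeq Y$.
\end{proof}

\end{document}
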